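\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\DN}{\mathrm{DN}}
\newcommand{\p}{\partial}
\newcommand{\cD}{\mathcal D}
\newcommand{\bbR}{\mathbb R}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spn}{span}
\let\phi=\varphi
\let\epsilon=\varepsilon

\title[Nodal deficiency by counting dimensions]{Nodal deficiency and the
Dirichlet-to-Neumann map: a proof by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

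\begin{document}

\begin{abstract}
Berkolaiko, Cox, Helffer and Sundqvist showed that the defect of a strongly pair
compatible partition, and in particular the nodal deficiency of a Laplacian
eigenfunction, is the Morse index of a two-sided Dirichlet-to-Neumann map, whose
nullity determines the multiplicity of the eigenvalue. We give a short proof of
their theorem in its full generality. Three trial spaces give a lower bound for
the index, a lower bound for the nullity and an upper bound for their sum, and
these bounds are compatible only if all three are equalities. The proof uses no
spectral flow, no unique continuation and no $H^2$ regularity at the corners of
the partition.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\bbR^2$ be a bounded, connected Lipschitz domain whose boundary
is piecewise $C^2$. Consider a Dirichlet eigenfunction,
$-\Delta\phi_*=\lambda_*\phi_*$, with $k$ nodal domains and nodal set $\Gamma$,
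and let $\ell$ be the first position at which $\lambda_*$ occurs in the ordered
list of eigenvalues. By Courant's theorem the \emph{nodal deficiency} $\ell-k$ is
nonnegative. Berkolaiko, Cox, Helffer and Sundqvist computed it in terms of the
two-sided Dirichlet-to-Neumann map $\DN(\Gamma,\lambda_*)$.

\begin{theorem}[{\cite[Theorem~1.1]{BCHS}}]
\label{thm:nodal}
With this notation,
\[
  \Mor\DN(\Gamma,\lambda_*)=\ell-k,
  \qquad
  \dim\ker\DN(\Gamma,\lambda_*)=\dim\ker(\Delta+\lambda_*)-1 .
\]
\end{theorem}

Here $\Mor$ counts negative eigenvalues with multiplicity. Earlier formulas of
this kind \cite{BCM,CJM,HeSu} evaluate the map slightly above $\lambda_*$, where
the Dirichlet problems on the nodal domains are uniquely solvable.
Theorem~\ref{thm:nodal} is the bipartite case of a result about more general
partitions, which has since been used to determine the stability of critical
partitions with corners \cite{BCCKM}. Our purpose is to give a simpler proof of
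the general result. We begin with the terminology of \cite{BCHS}.

A \emph{$k$-partition} $\cD=\{D_i\}_{i=1}^k$ consists of disjoint, nonempty,
connected open subsets of $\Omega$ with dense union. We write
\[
  \Gamma_i=\overline{\p D_i\cap\Omega},\qquad
  \Gamma=\Gamma_1\cup\dots\cup\Gamma_k,\qquad
  D_{ij}=\Int(\overline{D_i\cup D_j}),
\]
and call $D_i$ and $D_j$ \emph{neighbors} when $D_{ij}\ne D_i\cup D_j$.

\begin{definition}
The partition is \emph{two-sided} if $\Int(\overline{D_i})=D_i$ for all $i$. It is
\emph{weakly regular} if $\Gamma$ is a smooth curve away from finitely many
\emph{singular points}, among them all points of $\Gamma\cap\p\Omega$, and near
each singular point $\Gamma$ consists of finitely many smooth half-curves (at
least three at an interior point), transversal to each other and to $\p\Omega$.
\end{definition}

All partitions below have both properties. Removing the singular points splits
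$\Gamma$ into components, which we call \emph{edges}. The outward unit normal of
$D_i$ is denoted by $\nu_i$.

\begin{definition}[{cf.\ \cite[Remark~1.4]{BCHS}}]
\emph{Valid weights} are functions $\chi_i\colon\Gamma_i\to\{\pm1\}$ of the form
\begin{equation}
\label{eq:chi}
  \chi_i=\epsilon_i\,\nu\cdot\nu_i ,
\end{equation}
where $\epsilon_i\in\{\pm1\}$ are constants and $\nu$ is a continuous unit normal
along each edge.
\end{definition}

Functions are real valued, and $u_i$ stands for $u|_{D_i}$. The weighted
Laplacian $-\Delta^\chi$ is the operator in $L^2(\Omega)$ generated by the form
$t(u,v)=\sum_i\int_{D_i}\nabla u_i\cdot\nabla v_i$ on
\[
  V=\Bigl\{u\in\bigoplus_i H^1(D_i):\
  u_i=0\text{ on }\p D_i\cap\p\Omega,\ \
  \chi_iu_i=\chi_ju_j\text{ on }\Gamma_i\cap\Gamma_j\Bigr\}.
\]

\begin{definition}
The partition is \emph{$\chi$-nodal} if $-\Delta^\chi$ has an eigenfunction
$\phi_*$ that vanishes on $\Gamma$ and has no zeros in any $D_i$. If its
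eigenvalue $\lambda_*$ first occurs in position $\ell$ in the spectrum of
$-\Delta^\chi$, the \emph{defect} is $\delta(\cD)=\ell-k$.

The partition satisfies the \emph{strong pair compatibility condition} (SPCC) if
positive Dirichlet ground states $\psi_i$ of the $D_i$, extended by zero, can be
chosen so that $\psi_i-\psi_j$ is a Dirichlet eigenfunction of $D_{ij}$ for all
neighbors $D_i,D_j$.
\end{definition}

The weighted Dirichlet-to-Neumann map $\DN(\Gamma,\lambda_*,\chi)$ is constructed
in Section~\ref{sec:def}. We can now state the theorem to be proved.

\begin{theorem}[{\cite[Theorem~1.7]{BCHS}}]
\label{thm:general}
Let $\cD$ be a two-sided, weakly regular partition, with valid weights $\chi$.
Then $\cD$ is $\chi$-nodal exactly when it satisfies the SPCC. When this holds,
\begin{align}
  \Mor\DN(\Gamma,\lambda_*,\chi)&=\delta(\cD), \label{eq:index}\\
  \dim\ker\DN(\Gamma,\lambda_*,\chi)&=\dim\ker(\Delta^\chi+\lambda_*)-1,
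  \label{eq:null}
\end{align}
and none of these numbers depends on the choice of $\chi$.
\end{theorem}

Nodal partitions are two-sided and weakly regular \cite{HHOT}. For them the
choice $\epsilon_i=\operatorname{sgn}\phi_{*,i}$, $\nu=\epsilon_i\nu_i$ gives
$\chi_i\equiv1$ and $V=H^1_0(\Omega)$, which is Theorem~\ref{thm:nodal}.

The only proof of Theorem~\ref{thm:general} that we know of is the original one.
In the tradition of Friedlander \cite{Fr} and Arendt and Mazzeo \cite{AM}, it
places a Robin condition of strength $\sigma$ on $\Gamma$, follows the analytic
eigenvalue branches, identifies their limits as $\sigma\to\infty$, and matches
their crossings of $\lambda_*$ with eigenvalues of the Dirichlet-to-Neumann map.
Its construction of that map relies on the equal angle property, on $H^2$
regularity at convex corners, and on compatibility conditions for traces at a
corner.

We need none of these steps. Write $n_-$ and $n_0$ for the left-hand sides of
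\eqref{eq:index} and \eqref{eq:null}, and $m=\dim\ker(\Delta^\chi+\lambda_*)$.
Restricting eigenfunctions of $\Delta^\chi$ to $\Gamma$ gives
\[
  n_-\ge \ell-k \qquad\text{and}\qquad n_0\ge m-1 ,
\]
while Courant's trial space, enlarged by extensions of functions on $\Gamma$,
gives
\[
  n_-+n_0\le(\ell-k)+(m-1).
\]
So equality holds three times. As for the corners, they enter \cite{BCHS} through
the proof that a certain form is densely defined, and this turns out to follow
from finite codimension alone.

\begin{remark}
Variational arguments have a long history in such questions. Filonov \cite{Fi}
proved Friedlander's eigenvalue inequality with a trial space. The index of a
quadratic form under linear constraints was studied by Hestenes \cite{He} and by
Tran and Zhou \cite{TZ}. Closest to the present argument is Tran's computation
\cite{Tr} of a Robin index from Dirichlet and Steklov data on a smooth manifold
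with boundary. He decomposes the function space orthogonally and constructs a
negative direction for each dimension of the Dirichlet kernel. By estimating
index and nullity together we avoid any such construction, and we never have to
lift an element of $\ker\DN$ to an eigenfunction. No result from these papers is
used.
\end{remark}

\subsection*{Outline}
Section~\ref{sec:prelim} lists the standard facts we use and proves that the SPCC
is equivalent to $\chi$-nodality. Section~\ref{sec:def} constructs the
Dirichlet-to-Neumann map. The three inequalities are proved in
Section~\ref{sec:count} and illustrated in Section~\ref{sec:square}.

\section{Preliminaries}
\label{sec:prelim}

Besides the Fredholm alternative, interior regularity and the minimum principle
for superharmonic functions, we use the following textbook facts. In the first
three, $D$ is a bounded, connected Lipschitz domain, such as
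$D_i$.\footnote{If $D_i$ occupies several sectors at one singular point, each
sector is Lipschitz and is treated separately. Then (F1) and (F2) follow by a
partition of unity, with $H^{1/2}(\p D_i)$ understood sector by sector, and (F3)
needs no boundary regularity.}
\begin{enumerate}[label=(F\arabic*)]
\item The embedding $H^1(D)\to L^2(D)$ and the trace $H^1(D)\to L^2(\p D)$ are
compact. The trace has kernel $H^1_0(D)$ and range $H^{1/2}(\p D)$.
\item If $u\in H^1_0(D)$ and $\Delta u\in L^2(D)$, then the outward normal
derivative $\p_\nu u$ lies in $L^2(\p D)$, and
$\int_D(\nabla u\cdot\nabla v+v\Delta u)=\int_{\p D}v\,\p_\nu u$ for all
$v\in H^1(D)$ \cite[Theorem~4.24]{McL}.
\item The first Dirichlet eigenvalue $\lambda_1(D)$ is simple and has a positive
eigenfunction. Eigenfunctions for all other eigenvalues change sign.
\item A densely defined, closed, lower semibounded symmetric form with compactly
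embedded domain generates a self-adjoint operator with discrete spectrum, whose
kernel is the null space of the form. If the form is negative definite
(respectively, nonpositive) on a $d$-dimensional subspace, then the operator has
at least $d$ negative (respectively, nonpositive) eigenvalues.
\end{enumerate}

We also record two geometric observations. By two-sidedness, every edge separates
two distinct subdomains. Since removing finitely many points disconnects neither
a disk nor $\Omega$, two subdomains are neighbors exactly when they share an
edge, and any two subdomains are joined by a chain of neighbors.

\subsection{The weighted trace}
We give $V$ the norm $\|u\|_V^2=t(u,u)+\|u\|^2_{L^2(\Omega)}$. By (F1) it is a
Hilbert space, compactly embedded in $L^2(\Omega)$, so (F4) applies to $t$. The
formula $(\gamma u)|_{\Gamma_i}=\chi_iu_i|_{\Gamma_i}$ defines a compact operator
$\gamma\colon V\to L^2(\Gamma)$ with kernel
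\[
  V_0=\bigoplus_iH^1_0(D_i).
\]
Its range $\gamma V$ consists of those $g$ for which every $\chi_ig|_{\Gamma_i}$,
extended by zero, lies in $H^{1/2}(\p D_i)$. This is the space called
$H^{1/2}_\chi(\Gamma)$ in \cite{BCHS}.

The range is dense in $L^2(\Gamma)$. Indeed, let $\zeta$ be smooth and supported
near a point of an edge between $D_i$ and $D_j$. Then $\zeta|_\Gamma=\gamma u$,
where $u$ equals $\pm\zeta$ on $D_i$ and on $D_j$, with signs given by $\chi_i$
and $\chi_j$ on that edge, and vanishes elsewhere. Such functions
$\zeta|_\Gamma$ span a dense subspace.

\subsection{Ground states and pair compatibility}
Each of the two conditions in Theorem~\ref{thm:general} forces the eigenvalues
$\lambda_1(D_i)$ to have a common value $\lambda_*$. For a $\chi$-nodal partition
this follows from (F3), which shows that each $\phi_{*,i}$ is a ground state.
Under the SPCC it holds for neighbors, and hence for all subdomains. We therefore
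assume it from now on.

Fix positive ground states $\psi_i$, extended by zero to $\Omega$, and put
\[
  \Phi=\spn\{\psi_1,\dots,\psi_k\},\qquad
  q(u,v)=t(u,v)-\lambda_*\langle u,v\rangle_{L^2(\Omega)},\qquad
  E_0=\ker(\Delta^\chi+\lambda_*).
\]
The null space of $q$ on $V$ is $E_0$. The restriction of $q$ to $V_0$ is
nonnegative, with null space $\Phi$. Let $p_i\in L^2(\Gamma)$ equal
$\chi_i\p_{\nu_i}\psi_i$ on $\Gamma_i$ and zero elsewhere. Then (F2) reads
\begin{equation}
\label{eq:green}
  q(\psi_i,v)=\langle p_i,\gamma v\rangle_{L^2(\Gamma)},\qquad v\in V .
\end{equation}

As in \cite[Proposition~2.7]{BCHS}, we compare the two conditions by matching
normal derivatives. The last assertion of the next lemma also does the job for
which unique continuation is used in that paper.

\begin{lemma}
\label{lem:signs}
For $c\in\bbR^k$ the following are equivalent:
\begin{enumerate}[(a)]
\item $\sum_i\epsilon_ic_i\psi_i\in E_0$;
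\item for all neighbors $D_i,D_j$, the function $w=c_i\psi_i-c_j\psi_j$ solves
$-\Delta w=\lambda_*w$ in $D_{ij}$.
\end{enumerate}
If they hold, the $c_i$ are all positive, all negative or all zero.
\end{lemma}

\begin{proof}
On the edges shared by $D_i$ and $D_j$, set
$J_{ij}=c_i\p_{\nu_i}\psi_i-c_j\p_{\nu_j}\psi_j$. By \eqref{eq:green} and the
density of $\gamma V$, (a) says that $\sum_i\epsilon_ic_ip_i=0$. On those edges
this sum equals $(\nu\cdot\nu_i)J_{ij}$, by \eqref{eq:chi}. On the other hand,
(F2) gives
\[
  \int_{D_{ij}}(\nabla w\cdot\nabla\zeta-\lambda_*w\zeta)
  =\int_{\Gamma_i\cap\Gamma_j}J_{ij}\,\zeta,
  \qquad \zeta\in C_c^\infty(D_{ij}),
\]
and the shared edges lie in $D_{ij}$. Thus (a) and (b) both say that every
$J_{ij}$ vanishes.

Now assume (b), and suppose $c_ic_j\le0$ for two neighbors. Then one of $\pm w$ is
a nonnegative solution, hence smooth and superharmonic, in the connected set
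$D_{ij}$. It vanishes on a shared edge, so it vanishes identically, and
$c_i=c_j=0$. Therefore $\operatorname{sgn}c_i=\operatorname{sgn}c_j$ for all
neighbors, and so for all $i,j$.
\end{proof}

\begin{proposition}
\label{prop:spcc}
The partition is $\chi$-nodal if and only if it satisfies the SPCC. In this case
$\Phi\cap E_0=\spn\{\phi_*\}$.
\end{proposition}

\begin{proof}
To be $\chi$-nodal means that (a) holds for some $c$ with nonzero entries. Since
$w$ always lies in $H^1_0(D_{ij})$, the SPCC means that (b) holds for some $c$ with
positive entries. These are equivalent by Lemma~\ref{lem:signs}, replacing $c$ by
$-c$ if necessary. The lemma also shows that an element of $\Phi\cap E_0$ with
$c_1=0$ is zero, so this space has dimension at most one.
\end{proof}

\section{Constructing the Dirichlet-to-Neumann operator}
\label{sec:def}

\subsection{The bilinear form}
Consider the spaces
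\[
  S_\chi=\{p_1,\dots,p_k\}^\perp\subset L^2(\Gamma),\qquad
  W=\{v\in V:q(v,\Phi)=0\},\qquad
  X=\{u\in V:q(u,V_0)=0\}.
\]
Thus $X$ consists of the $u\in V$ that solve $-\Delta u_i=\lambda_*u_i$ in every
$D_i$. We have $X\subset W$ and $X\cap V_0=\Phi$, and \eqref{eq:green} shows that
$\gamma W=\gamma V\cap S_\chi$.

If $v\in W$, the functional $q(v,\cdot)$ vanishes on $\Phi$. By the Fredholm
alternative it agrees on $V_0$ with $q(z,\cdot)$ for some $z\in V_0$. Then
$v-z$ lies in $X$ and has the same trace as $v$. Hence
\begin{equation}
\label{eq:onto}
  \gamma\colon X\longrightarrow\gamma W
  \quad\text{is onto, with kernel }\Phi .
\end{equation}
Each $g\in\gamma W$ is therefore the trace of a unique $u^g\in X$ that is
$L^2(\Omega)$-orthogonal to $\Phi$. As in \cite[Section~3.1]{BCHS},
$\DN=\DN(\Gamma,\lambda_*,\chi)$ is defined to be the operator in $S_\chi$
generated by the form
\[
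  a(g,h)=q(u^g,u^h),\qquad \dom(a)=\gamma V\cap S_\chi=\gamma W .
\]
The next proposition justifies this definition and records the Dirichlet
principle for $a$.

\begin{proposition}
\label{prop:form}
The form $a$ is densely defined in $S_\chi$, lower semibounded and closed, and
its domain is compactly embedded. Moreover,
\begin{alignat}{2}
  a(\gamma u,\gamma v)&=q(u,v) &\qquad&\text{for }u\in X,\ v\in W,
  \label{eq:equal}\\
  a(\gamma v,\gamma v)&\le q(v,v) &&\text{for }v\in W. \label{eq:less}
\end{alignat}
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:form}}
Let $u\in X$ and $v\in W$ have traces $g$ and $h$. Then $u-u^g\in\Phi$ and
$z=v-u^h\in V_0$, so
\[
  q(u,v)=q(u^g,v)=q(u^g,u^h),\qquad
  q(v,v)=q(u^h,u^h)+q(z,z)\ge q(u^h,u^h).
\]
This proves \eqref{eq:equal} and \eqref{eq:less}.

Density is an instance of a classical fact about closed subspaces of finite
codimension. Let $P$ be the orthogonal projection of $L^2(\Gamma)$ onto
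$S_\chi^\perp$. The subspace $P\gamma V$ is dense in the finite-dimensional space
$S_\chi^\perp$, hence equal to it. So there is a linear map
$R\colon S_\chi^\perp\to\gamma V$ with $PR=I$. The operator $I-RP$ is bounded on
$L^2(\Gamma)$, is the identity on $S_\chi$, and maps the dense subspace
$\gamma V$ into $\gamma V\cap S_\chi$. Therefore $\dom(a)$ is dense in $S_\chi$.

The rest is the usual compactness argument; cf.\ \cite{AEKS,AM} and
\cite[Lemma~3.6]{BCHS}. The functions $u^g$ form the closed subspace
$X'=\{u\in X:u\perp\Phi\text{ in }L^2(\Omega)\}$ of $V$, on which $\gamma$ is
injective. We claim that for some $M>0$,
\[
  (\lambda_*+1)\|u\|_{L^2(\Omega)}^2
  \le\tfrac12\|u\|_V^2+M\|\gamma u\|_{L^2(\Gamma)}^2,\qquad u\in X'.
\]
Otherwise, for each $M=1,2,\dots$ some unit vector of $X'$ violates the
inequality. A subsequence converges weakly in $X'$ and strongly in $L^2(\Omega)$.
Its limit satisfies $\gamma u=0$ and
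$(\lambda_*+1)\|u\|_{L^2(\Omega)}^2\ge\frac12$, contradicting injectivity. Since
$q(u,u)=\|u\|_V^2-(\lambda_*+1)\|u\|_{L^2(\Omega)}^2$, the claim gives
\[
  \tfrac12\|u^g\|_V^2\le a(g,g)+M\|g\|_{L^2(\Gamma)}^2
  \le\bigl(1+M\|\gamma\|^2\bigr)\|u^g\|_V^2 .
\]
Thus $a$ is lower semibounded, and $\gamma$ is an isomorphism of the Hilbert
space $X'$ onto $\dom(a)$ with its form norm. Hence $a$ is closed, and its domain
is compactly embedded because $\gamma\colon V\to L^2(\Gamma)$ is compact. \qed

\begin{remark}
Although we will not need it, the description of $\DN$ by normal derivatives
\cite[Theorem~3.1]{BCHS} follows quickly. For $u\in X$ and $f\in L^2(\Gamma)$,
write $\gamma_Nu=f$ if $q(u,v)=\langle f,\gamma v\rangle$ for all $v\in V$. This
is the weak form of $f=\chi_i\p_{\nu_i}u_i+\chi_j\p_{\nu_j}u_j$. If
$\gamma_Nu^g=f$, then \eqref{eq:equal} gives $g\in\dom(\DN)$ and
$\DN g=(I-P)f$. Conversely, if $g\in\dom(\DN)$, the functional
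$v\mapsto q(u^g,v)-\langle\DN g,\gamma v\rangle$ vanishes on $W$. It is then a
linear combination of the functionals \eqref{eq:green}, so $\gamma_Nu^g$ exists
in $L^2(\Gamma)$.
\end{remark}

\section{Three trial spaces: proof of Theorem~\ref{thm:general}}
\label{sec:count}

The equivalence was proved in Proposition~\ref{prop:spcc}. Let $\cD$ be
$\chi$-nodal, and recall that $n_-=\Mor\DN$, $n_0=\dim\ker\DN$ and $m=\dim E_0$.
Let $E_-$ be the span of the eigenfunctions of $-\Delta^\chi$ with eigenvalue
below $\lambda_*$, so that $\dim E_-=\ell-1$.

\smallskip
\emph{The index.} The space $\Phi$ has dimension $k$ and contains $\phi_*$, for
which $q(\cdot,\phi_*)=0$. So $W$ is cut out of $V$ by $k-1$ linear conditions,
and $\dim(E_-\cap W)\ge\ell-k$. For nonzero $v\in E_-\cap W$, \eqref{eq:less} gives
$a(\gamma v,\gamma v)\le q(v,v)<0$. Thus $\gamma$ is injective on $E_-\cap W$, and
$a$ is negative definite on the image. By (F4),
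\begin{equation}
\label{eq:one}
  n_-\ge\ell-k .
\end{equation}

\emph{The nullity.} We have $E_0\subset X$, and \eqref{eq:equal} shows that
$\gamma E_0\subset\ker\DN$. The kernel of $\gamma$ on $E_0$ is
$\Phi\cap E_0=\spn\{\phi_*\}$, so
\begin{equation}
\label{eq:two}
  n_0\ge m-1 .
\end{equation}

\emph{Their sum.} Let $G$ be the span of the eigenfunctions of $\DN$ with
nonpositive eigenvalue. By \eqref{eq:onto}, the space $\{u\in X:\gamma u\in G\}$
has dimension $n_-+n_0+k$, and by \eqref{eq:equal} the form $q$ is nonpositive on
it. Since $-\Delta^\chi-\lambda_*$ has exactly $\ell-1+m$ nonpositive eigenvalues,
(F4) gives
\begin{equation}
\label{eq:three}
  n_-+n_0+k\le\ell-1+m .
\end{equation}

If either \eqref{eq:one} or \eqref{eq:two} were strict, their sum would
contradict \eqref{eq:three}. This proves \eqref{eq:index} and \eqref{eq:null}.

Finally, by \eqref{eq:chi} the condition $\chi_iu_i=\chi_ju_j$ on an edge reads
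$\epsilon_iu_i=-\epsilon_ju_j$. The unitary map $(u_i)\mapsto(\epsilon_iu_i)$
therefore preserves $t$ and carries $V$ onto a space that does not depend on
$\chi$ (cf.\ \cite[Proposition~2.6]{BCHS}). So all the operators $\Delta^\chi$
are unitarily equivalent. As $\lambda_*=\lambda_1(D_1)$, the numbers $\ell$ and
$m$ are independent of $\chi$, and hence so are $n_-=\ell-k$ and $n_0=m-1$. \qed

\section{An example on the square}
\label{sec:square}

Since equality holds in \eqref{eq:one} and \eqref{eq:two}, the proof also shows
that $\gamma(E_-\cap W)$ is a maximal negative subspace for $a$, and that
$\ker\DN=\gamma E_0$. Both can be found without solving a boundary value problem
on any $D_i$.

For instance, let $\Omega=(0,\pi)^2$, $e_{rs}=\sin rx\,\sin sy$, $\phi_*=e_{31}$
and $\chi_i\equiv1$. Then $\lambda_*=10$, $k=3$,
$E_-=\spn\{e_{11},e_{21},e_{12},e_{22}\}$ and $E_0=\spn\{e_{31},e_{13}\}$. A
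function on $\Gamma$ is a pair of functions of $y$, on the segments $x=\pi/3$ and
$x=2\pi/3$, and it lies in $S_\chi$ when both are orthogonal to $\sin y$. Hence
$E_-\cap W=\spn\{e_{12},e_{22}\}$. The two pairs $(\sin2y,\pm\sin2y)$ therefore
span a maximal negative subspace, in agreement with $\ell-k=5-3$, and $\ker\DN$ is
spanned by $(\sin3y,\sin3y)$.

\end{document}
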